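\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\m}{\textup{meas}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The prime number race on intervals]{The prime number race on intervals: three contestants finish in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any three distinct reduced residue classes to any modulus, and count the primes of each class in an interval $(x,y]$. We show that each of the six orderings of these counts occurs for a positive proportion of all intervals, and that every pair of integers occurs as the pair of margins. The only hypothesis is the Generalized Riemann Hypothesis, a proof of which was recently announced. No linear independence of zeros is used.
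\end{abstract}

\maketitle

\section{Introduction}

Write $\pi(x;q,a)$ for the number of primes up to $x$ in the reduced class $a$ modulo $q$. The Shanks--R\'enyi problem \cite{KT1} asks whether, for any distinct reduced residues $a_1,\ldots,a_r$, the inequalities
\begin{equation}\label{SR}
\pi(x;q,a_1)>\cdots>\pi(x;q,a_r)
\end{equation}
hold for arbitrarily large $x$; see \cite{GM} for an introduction. Rubinstein and Sarnak \cite{RS} gave an affirmative answer under two hypotheses: the Generalized Riemann Hypothesis for the characters modulo $q$ (GRH$_q$), and the linear independence over $\mathbb{Q}$ of the nonnegative ordinates of the zeros. Martin and Ng \cite{MN} weakened the second hypothesis considerably, but did not remove it. From GRH$_q$ alone, Kaczorowski \cite{Ka1} deduced that the class $1$ is in first place, and also in last place, on sets of positive lower density. With the help of computation he also treated a weighted form of the race modulo $5$ in \cite{Ka2}.

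The first hypothesis is tied closely to the problem. Ford and Konyagin \cite{FK} showed that, in any race with three contestants, finitely many zeros off the critical line could suppress one of the six orderings. Ford, Konyagin and Lamzouri \cite{FKL} showed that such zeros, infinite in number, could confine one ordering of any two-way race to a set of density zero. In November 2026 Alp\"oge \cite{Al} announced a formally verified proof of GRH for all Dirichlet $L$-functions, and a written account is given in \cite{Liu}. This excludes those configurations of zeros, but says nothing about linear independence. It is therefore natural to ask what GRH by itself implies for \emph{every} race.

We study this question when the starting point of the race is free. Put
\[
\pi(x,y;q,a)=\pi(y;q,a)-\pi(x;q,a).
\]
For two classes, such comparisons go back to Knapowski and Tur\'an \cite{KT2}. For three arbitrary classes, we know of no earlier proof, without an independence hypothesis, that a given ordering occurs on even one interval. The strings of congruent primes of Shiu \cite{Sh} and Maynard \cite{Ma} put a chosen class ahead, but leave the others tied. We prove that every ordering occurs, with positive density.

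\begin{thm}\label{MainThm}
Assume GRH$_q$, and let $a_1,a_2,a_3$ be distinct reduced residues modulo $q$. Let $P(X)$ be the set of pairs $(x,y)$ with $2\le x<y\le X$ and
\[
\pi(x,y;q,a_1)>\pi(x,y;q,a_2)>\pi(x,y;q,a_3).
\]
Then
\[
\liminf_{X\to\infty}\frac{\m(P(X))}{X^2}>0.
\]
\end{thm}

{\bf Remarks.} We keep GRH$_q$ in our statements to show what is used; granted \cite{Al,Liu}, all of them are unconditional. Nothing is assumed about multiple zeros or zeros at $s=1/2$, and the classes may be squares or nonsquares in any combination. The conclusion remains true if we also require $y<\lambda x$, for any fixed $\lambda>1$, and require both margins to be $\gg\sqrt X/\log X$. By Lemmas \ref{MeanSquare} and \ref{Primes} below, margins of a larger order cannot occur with positive density. We do not solve the original problem \eqref{SR}, in which the starting point is fixed. Our argument is planar, and does not treat four or more contestants.

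The margins can also be prescribed exactly.

\begin{thm}\label{Thm2}
Assume GRH$_q$, let $a_1,a_2,a_3$ be distinct reduced residues modulo $q$, and let $\lambda>1$. For any integers $k$ and $l$ there are intervals $(x,y]$, with $x$ arbitrarily large and $y<\lambda x$, such that
\[
\pi(x,y;q,a_1)-\pi(x,y;q,a_2)=k,\qquad \pi(x,y;q,a_2)-\pi(x,y;q,a_3)=l,
\]
and the three counts are not all zero.
\end{thm}

Theorem \ref{MainThm} is a special case of a result about complex weights. By a \emph{sector} we mean a set $\{re^{i\theta}: r>0,\ \theta_1<\theta<\theta_2\}$ with $\theta_1<\theta_2$.

\begin{thm}\label{Thm3}
Assume GRH$_q$. Let $f:(\mathbb{Z}/q\mathbb{Z})^\times\to\mathbb{C}$ have mean zero and not vanish identically. Suppose that no nonzero value of $f$ is a negative real multiple of another. Let $\mathcal{S}$ be a sector and $\lambda>1$. Then there is $c>0$ such that, for all large $X$, the pairs $(x,y)$ with $cX\le x<y\le X$, $y<\lambda x$,
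\[
\sum_{x<p\le y}f(p)\in\mathcal{S}\qquad\text{and}\qquad
\Big|\sum_{x<p\le y}f(p)\Big|\ge \frac{c\sqrt X}{\log X}
\]
form a set of measure at least $cX^2$.
\end{thm}

Here $f$ is extended by zero to integers not coprime to $q$. The theorem applies, for example, to every nonprincipal character of odd order.

The proofs view the race as a path in the plane. If the chords of this path avoid a sector, then the path must lose ground sideways whenever it travels along the edge of that sector. We contradict this in one of two ways, according to the direction of the edge. The first uses almost periodicity, which reproduces any piece of the path on an enormous scale. This device comes from Littlewood \cite{Li} and, in the form closest to ours, from Kaczorowski \cite{Ka1,Ka2}. The second uses overcrowding. Between $X$ and $2X$ the path takes about $X/\log X$ steps, but by Cram\'er's mean square estimate \cite{Cr} most of them lie in a region with room for only about $X/\log^2X$ positions. Hence Maynard's strings of congruent primes must often start from nearly the same place.

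\section{The construction of the path}\label{sec:construction}

From now on we assume GRH$_q$, fix $f$ as in Theorem \ref{Thm3}, and fix $1<\lambda\le2$; the upper bound on $\lambda$ loses nothing. Implied constants may depend on $q$, $f$ and $\lambda$.

Since $f$ has mean zero, $f=\sum_{\chi\ne\chi_0}c_\chi\chi$ for certain coefficients $c_\chi$. Let $\chi^*$ be the primitive character inducing $\chi$. The explicit formula \cite[Ch.~19]{Da} states that, for nonintegral $x\ge2$,
\[
\psi(x,\chi^*)=\sum_{n\le x}\chi^*(n)\Lambda(n)=-\sum_\rho\frac{x^\rho}{\rho}+g_\chi(x).
\]
Here $\rho=\frac12+i\g$ runs over the nontrivial zeros of $L(s,\chi^*)$, with multiplicity and in order of increasing $|\g|$. The function $g_\chi$ is smooth on $[2,\infty)$, with $g_\chi(x)\ll\log x$ and $g_\chi'(x)\ll1/x$. For $x\ge2$ we define
\[
Z(x)=\sum_{\chi\ne\chi_0}c_\chi\big(\psi(x,\chi^*)-g_\chi(x)\big)-\kappa\sqrt x,
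\qquad \kappa=\frac1{\phi(q)}\sum_{a\bmod q}f(a^2).
\]
Thus, for nonintegral $x$,
\begin{equation}\label{explicit}
Z(x)=-\kappa\sqrt x-\sum_{\chi\ne\chi_0}c_\chi\sum_\rho\frac{x^\rho}{\rho}.
\end{equation}

Let $\cE$ be the set of prime powers $p^k$ for which $k\ge3$ or $p\mid q$. It has $O(X^{1/3})$ elements up to $2X$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(a)] $Z$ is continuous from the right, and jumps only at prime powers. Its jump at $n$ is $O(\log n)$.
\item[(b)] At a prime power $n\notin\cE$ the jump is $f(n)\Lambda(n)$, and $\Lambda(n)\ge\frac12\log n$.
\item[(c)] Away from the prime powers, $Z$ is differentiable and $Z'(x)\ll x^{-1/2}$.
\end{enumerate}
A \emph{chord} is a difference $Z(y)-Z(x)$ with $2\le x<y<\lambda x$. Note that chords are oriented forward in time.

\section{Preliminary Results}

Let $Z_T(x)$ be the right side of \eqref{explicit} with the sum restricted to $|\g|\le T$, and put $R_T=Z-Z_T$. The first lemma is essentially due to Cram\'er \cite{Cr}.

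\begin{lem}\label{MeanSquare}
For $X\ge2$ and $T\ge2$ we have
\[
\int_X^{2X}|R_T(x)|^2\,dx\ll\frac{X^2\log^2T}{T},\qquad \int_X^{2X}|Z(x)|^2\,dx\ll X^2.
\]
Moreover, for large $X$, the number of primes $p\in[X,2X]$ with $|Z(p)|>\sqrt X(\log X)^{1/4}$ is $O(X(\log X)^{-3/2})$.
\end{lem}

\begin{proof}
The function $(\sin(u/2)/(u/2))^2$ is nonnegative, is $\gg1$ on $[0,\log2]$, and has Fourier transform supported in $[-1,1]$. Substituting $x=Xe^u$ and inserting this weight, we find for each $\chi$ and each $T'>T$ that
\[
\int_X^{2X}\Big|\sum_{T<|\g|\le T'}\frac{x^\rho}{\rho}\Big|^2dx
\ll X^2\sum_{\substack{|\g|,|\g'|>T\\|\g-\g'|\le1}}\frac1{|\rho\rho'|}\ll\frac{X^2\log^2T}{T},
\]
since there are $O(\log(|t|+2))$ ordinates in $[t,t+1]$. Fatou's lemma gives the first bound, and the case $T=2$ gives the second.

Now divide $[X,2X]$ into blocks of equal length $\asymp X^{1/4}$. By (a) and (c), $Z$ varies by $O(X^{1/4}\log X)$ on each block. If a block contains one of the primes in question, then $|Z|>\frac12\sqrt X(\log X)^{1/4}$ throughout it. By the second bound there are $O(X^{3/4}(\log X)^{-1/2})$ such blocks. Each contains $O(X^{1/4}/\log X)$ primes, by the Brun--Titchmarsh inequality.
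\end{proof}

\begin{lem}\label{Primes}
As $x\to\infty$,
\[
\sum_{p\le x}f(p)=\frac{Z(x)}{\log x}+o\Big(\frac{\sqrt x}{\log x}\Big).
\]
\end{lem}

\begin{proof}
Put $\theta_f(x)=\sum_{p\le x}f(p)\log p$. The prime number theorem in progressions gives $\sum_{p^2\le x}f(p^2)\log p=(\kappa+o(1))\sqrt x$, and so $\theta_f(x)=Z(x)+o(\sqrt x)$. By partial summation,
\[
\sum_{p\le x}f(p)=\frac{\theta_f(x)}{\log x}+\int_2^x\frac{\theta_f(t)}{t\log^2t}\,dt.
\]
Lemma \ref{MeanSquare} implies that $\int_X^{2X}|\theta_f(t)|\,dt\ll X^{3/2}$. Hence the last integral is $O(\sqrt x/\log^2x)$.
\end{proof}

Next we show that every chord reappears, magnified, at all large scales.

\begin{lem}\label{Magnify}
Let $W=Z(y_0)-Z(x_0)$ be a chord and let $\eps>0$. There are $h>0$ and $K>1$ with the following property. For every large $Y$ there exist $t\in[Y,KY]$ and sets
\[
A\subset[tx_0,t(x_0+h)],\qquad B\subset[ty_0,t(y_0+h)],
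\]
each of measure at least $ht/2$, such that for all $x\in A$ and $y\in B$ we have $x<y<\lambda x$ and
\begin{equation}\label{magnified}
\Big|\frac{Z(y)-Z(x)}{\sqrt t}-W\Big|\le\eps,\qquad
\Big|\frac{\log t}{\sqrt t}\sum_{x<p\le y}f(p)-W\Big|\le\eps.
\end{equation}
In addition, $|2^{-j}\sqrt t-1|\le\eps$ for some integer $j$.
\end{lem}

\begin{proof}
By right continuity we may choose $h$ so small that $x_0+h<y_0$, $y_0+h<\lambda x_0$, and $Z$ varies by at most $\eps/8$ on each of $[x_0,x_0+h]$ and $[y_0,y_0+h]$. For $t\ge1$ and $w\in I=[x_0,2x_0]$ put
\begin{align*}
D(w)&=\frac{Z(tw)}{\sqrt t}-Z(w)\\
&=\frac{R_T(tw)}{\sqrt t}-R_T(w)-\sum_{\chi\ne\chi_0}c_\chi\sum_{|\g|\le T}(t^{i\g}-1)\frac{w^\rho}{\rho}.
\end{align*}
By Lemma \ref{MeanSquare}, the first two terms have norm $O(x_0T^{-1/2}\log T)$ in $L^2(I)$, uniformly in $t$. We may therefore choose first $T$ large, and then $\eps'>0$ small, so that
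\begin{equation}\label{Dsmall}
\int_I|D(w)|^2\,dw\le\frac h2\Big(\frac\eps8\Big)^2
\end{equation}
whenever $|t^{i\g}-1|\le\eps'$ for all ordinates with $|\g|\le T$. We impose the same inequality for $\g=\pi/\log2$. For small $\eps'$ this gives the last assertion of the lemma. By Bohr's theorem on almost periods, the real numbers $\log t$ satisfying these finitely many inequalities meet every interval of some fixed length $\log K$.

By \eqref{Dsmall}, we have $|D(w)|\le\eps/8$ outside a subset of $I$ of measure at most $h/2$. Let $A$ consist of the points $tw$ with $w\in[x_0,x_0+h]$ and $|D(w)|\le\eps/8$, and define $B$ likewise. Then $Z(x)/\sqrt t$ is within $\eps/4$ of $Z(x_0)$ for $x\in A$, and $Z(y)/\sqrt t$ is within $\eps/4$ of $Z(y_0)$ for $y\in B$. This proves the first bound in \eqref{magnified}. The second follows for large $t$ from Lemma \ref{Primes}, since $\log x$ and $\log y$ are both $(1+o(1))\log t$.
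\end{proof}

We quote two results about primes. The first is Cram\'er's bound for prime gaps in its version for progressions, which uses GRH$_q$; see \cite{DGM}. The second is unconditional, and is a special case of Maynard's \cite[Theorem 3.3]{Ma}. Here $p_n$ is the $n$th prime.

\begin{lem}\label{Quoted}
Let $(a,q)=1$.
\begin{enumerate}
\item[(i)] There is $C=C(q)$ such that, for all large $x$, the interval $(x,x+C\sqrt x\log x]$ contains a prime congruent to $a$ modulo $q$.
\item[(ii)] For fixed $m\ge1$ and large $x$, there are $\gg_{q,m}x/\log x$ primes $p_n\le x$ with
\[
p_n\equiv p_{n+1}\equiv\cdots\equiv p_{n+m}\equiv a\pmod q,\qquad p_{n+m}-p_n\le\tfrac12\log x.
\]
\end{enumerate}
\end{lem}

The last lemma is needed only for Theorem \ref{Thm2}. It is an oriented form of a case of the universal chord theorem of L\'evy and Hopf \cite{Ho}.

\begin{lem}\label{Halve}
If $\Gamma:[0,1]\to\mathbb{C}$ is continuous and $V=\Gamma(1)-\Gamma(0)$, then $\Gamma(s')-\Gamma(s)=V/2$ for some $0\le s\le s'\le1$.
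\end{lem}

\begin{proof}
Otherwise $\Phi(s,s')=\Gamma(s')-\Gamma(s)-V/2$ has no zero on the triangle $0\le s\le s'\le1$, and so it has a continuous argument $\vartheta(s,s')$ there. Since $\Phi(s,s)=-V/2$ is constant, $\vartheta(0,0)=\vartheta(1,1)$. Since $\Phi(s,1)=-\Phi(0,s)$, the difference $\vartheta(s,1)-\vartheta(0,s)$ is an odd multiple of $\pi$, independent of $s$. But its values at $s=0$ and $s=1$ add up to $\vartheta(1,1)-\vartheta(0,0)=0$, which is impossible.
\end{proof}

All three theorems rest on the following proposition, which we prove in the next section.

\begin{pro}\label{Key}
Every sector contains a chord.
\end{pro}

\section{Proof of Proposition \ref{Key}}

Let $\mathcal{D}$ be the closure of the set of directions $W/|W|$ of nonzero chords. It is not empty, because $Z$ has nonzero jumps. Suppose that $\mathcal{D}$ is not the whole unit circle. Then some open arc disjoint from $\mathcal{D}$ has an endpoint $v\in\mathcal{D}$. Choose $v'$ in this arc and close to $v$. We use $v,v'$ as a basis of $\mathbb{C}$ over $\mathbb{R}$, and write
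\[
Z(x)=\xi(x)v+\eta(x)v',\qquad f(n)=f_1(n)v+f_2(n)v'.
\]
Implied constants may now depend on $v$ and $v'$. No chord has both coordinates positive. In other words,
\begin{equation}\label{avoid}
2\le x<y<\lambda x\ \text{ and }\ \xi(y)>\xi(x)\quad\Longrightarrow\quad\eta(y)\le\eta(x).
\end{equation}

There is a reduced class $a_0$ with $f_2(a_0)\ne0$. Otherwise all values of $f$ would be real multiples of $v$, and both signs would occur because $f$ has mean zero, contrary to our hypothesis. Fix $0<\delta<1$ such that every nonzero value of $f_2$ exceeds $4\delta$ in absolute value. In what follows $X$ is large and $\ell=\log X$. By (a) there is a constant $J$ such that all jumps of $\xi$ on $[X,2X]$ have absolute value at most $J\ell$.

We first show that the path can hardly ever travel along a narrow corridor, unless it has steps that point along the corridor.

\begin{lem}\label{Corridor}
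There is a constant $M$ such that the following holds for large $X$. Let $\sigma\in\{1,-1\}$, and suppose that no value of $f$ is a positive multiple of $\sigma v$. Let $X\le s<t\le2X$ satisfy $\sigma\xi(t)-\sigma\xi(s)\ge M\ell$. Call a point $w\in[s,t]$ \emph{interior} if
\[
\sigma\xi(s)+\ell\le\sigma\xi(w)\le\sigma\xi(t)-\ell.
\]
If there is $\eta_0$ such that $|\eta(w)-\eta_0|\le\delta\ell$ for all interior points $w$, then some interior point belongs to $\cE$.
\end{lem}

\begin{proof}
Write $F=\sigma\xi$ and suppose that $M>2J+2$. Let $t'$ be the least point of $[s,t]$ with $F(t')\ge F(t)-(J+1)\ell$; it exists by right continuity. The bound on the jumps gives $F\le F(t)-\ell$ on $[s,t']$. Let $s'$ be the supremum of the $w\in[s,t']$ with $F(w)\le F(s)+\ell$. Then $F(s')\le F(s)+(J+1)\ell$, so that $s'<t'$. By right continuity, $F\ge F(s)+\ell$ on $[s',t']$. Thus every point of $[s',t']$ is interior, and
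\begin{equation}\label{advance}
F(t')-F(s')\ge(M-2J-2)\ell.
\end{equation}

Suppose that $(s',t']$ contains no element of $\cE$, and let $n$ be a prime power in this interval. The jump of $\eta$ at $n$ has absolute value at most $2\delta\ell$. By (b) we get $|f_2(n)|\le4\delta$, and hence $f_2(n)=0$. The hypothesis on $\sigma$ now gives $\sigma f_1(n)\le0$. So $F$ has no upward jump in $(s',t']$, and this interval contains no prime congruent to $a_0$. Lemma \ref{Quoted}(i) shows that $t'-s'\ll\sqrt X\,\ell$. By (c), it follows that $F(t')-F(s')\le C'\ell$, with $C'$ independent of $M$. This contradicts \eqref{advance} if we take $M>2J+2+C'$.
\end{proof}

We fix such an $M$ and distinguish two cases.

\medskip
{\bf Case I: no value of $f$ is a positive multiple of $v$.}
Put $\eps=\delta/(2(M+J))$. Since $v\in\mathcal{D}$, there is a chord $W_1v+W_2v'$ with $|W_2|<\eps W_1$. We magnify it by Lemma \ref{Magnify}. This gives arbitrarily large $X$, and $X'\in(X,\lambda X)$, such that
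\begin{equation}\label{flat}
L:=\xi(X')-\xi(X)\gg\sqrt X,\qquad \eta(X)-\eta(X')\le\eps L,
\end{equation}
where the implied constant depends on the chord but not on $X$.

Let $N=\lfloor L/((M+J)\ell)\rfloor-1$ and $w_0=X$. For $0\le j<N$, let $w_{j+1}$ be the least $w\ge w_j$ with $\xi(w)\ge\xi(w_j)+M\ell$. Each step increases $\xi$ by at most $(M+J)\ell$. By induction, these points exist and satisfy $w_j<X'$ and $\xi(w_j)<\xi(X')$. Hence \eqref{avoid} gives
\begin{equation}\label{descent}
\eta(X)=\eta(w_0)\ge\eta(w_1)\ge\cdots\ge\eta(w_N)\ge\eta(X').
\end{equation}

Take $\sigma=1$, and let $w$ be an interior point of $[w_j,w_{j+1}]$. Then $\xi(w_j)<\xi(w)<\xi(w_{j+1})$, and \eqref{avoid} gives $\eta(w_{j+1})\le\eta(w)\le\eta(w_j)$. So if $\eta(w_j)-\eta(w_{j+1})\le\delta\ell$, then $(w_j,w_{j+1})$ meets $\cE$, by Lemma \ref{Corridor}. This can happen for only $O(X^{1/3})$ values of $j$, whereas $N\gg\sqrt X/\ell$. From \eqref{descent} we conclude that
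\[
\eta(X)-\eta(X')\ge\big(N-O(X^{1/3})\big)\delta\ell=(2+o(1))\eps L,
\]
which contradicts \eqref{flat}.

\medskip
{\bf Case II: $f(a)=\alpha v$ for some class $a$ and some $\alpha>0$.}
By our hypothesis on $f$, no value of $f$ is a positive multiple of $-v$. Fix $m$ with $m\alpha\ge M+1$. Call $[s,s^+]=[p_n,p_{n+m}]$ a \emph{string} if its $m+1$ primes are all congruent to $a$ modulo $q$.

Of the strings counted in Lemma \ref{Quoted}(ii), at least half start in $[c_1x,x]$, if $c_1>0$ is a small enough constant. This range is covered by $O(1)$ intervals of the form $[X,\sqrt\lambda X]$ with $X\asymp x$. So there are arbitrarily large $X$ for which $[X,\lambda X)$ contains $\gg X/\ell$ strings of length at most $\ell$.

We discard the $O(\sqrt X)$ strings that contain a prime power other than a prime. We also discard those with $|Z(s)|>\sqrt X\ell^{1/4}$, which number $O(X\ell^{-3/2})$ by Lemma \ref{MeanSquare}. From the rest we select $\gg X/\ell$ pairwise disjoint strings. By (b) and (c), each of them satisfies
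\begin{equation}\label{string}
\xi(s^+)-\xi(s)=m\alpha\ell+O(1),\qquad \eta(s^+)-\eta(s)=O(1).
\end{equation}

Divide the $(\xi,\eta)$-plane into square cells of side $\delta\ell/2$, and assign each selected string to the cell containing $(\xi(s),\eta(s))$. Only $O(X\ell^{-3/2})$ cells are used. List the strings of each cell in increasing order. Over all cells, the number of pairs of successive strings is then
\begin{equation}\label{pairs}
\gg X/\ell.
\end{equation}

Let $[s,s^+]$ and $[r,r^+]$ be such a pair, with $s^+<r$. Between the two strings the path has to travel backwards, since \eqref{string} gives
\[
\xi(s^+)-\xi(r)\ge m\alpha\ell-\delta\ell/2-O(1)\ge M\ell.
\]
Take $\sigma=-1$, and let $w$ be an interior point of $[s^+,r]$, so that
\[
\xi(r)+\ell\le\xi(w)\le\xi(s^+)-\ell.
\]
We have $|\xi(r)-\xi(s)|\le\ell/2$ and $|\xi(r^+)-\xi(s^+)|\le\ell/2+O(1)$. Therefore $\xi(s)<\xi(w)<\xi(r^+)$. Applying \eqref{avoid} to the times $s<w$ and to the times $w<r^+$, we obtain
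\[
\eta(s)\ge\eta(w)\ge\eta(r^+)\ge\eta(s)-\delta\ell/2-O(1).
\]
Thus Lemma \ref{Corridor} applies with $\eta_0=\eta(s)$. It provides an interior point $n\in\cE\cap(s^+,r)$, and the inequalities above show that $(\xi(n),\eta(n))$ lies within $O(\ell)$ of the cell.

A given $n$ can arise in this way from only $O(1)$ cells. It arises from at most one pair in each cell, because the intervals $(s^+,r)$ belonging to one cell are disjoint. Hence there are only $O(X^{1/3})$ pairs, contradicting \eqref{pairs}.

\medskip
Both cases are impossible, so $\mathcal{D}$ is the whole circle. Sectors are open, and the proposition follows. \qed

\section{Proof of Theorems \ref{MainThm} and \ref{Thm3}}

By Proposition \ref{Key}, the sector $\mathcal{S}$ contains a chord $W=Z(y_0)-Z(x_0)$. Choose $0<\eps<|W|/2$ so that the closed disc with centre $W$ and radius $\eps$ lies in $\mathcal{S}$. For large $X$, apply Lemma \ref{Magnify} with $Y=X/(K(y_0+h))$. Then $t\asymp X$, and the set $A\times B$ has measure at least $h^2t^2/4\gg X^2$. Every $(x,y)\in A\times B$ satisfies $X\ll x<y\le X$ and $y<\lambda x$. By \eqref{magnified}, the sum $\sum_{x<p\le y}f(p)$ lies in $\mathcal{S}$ and has modulus at least $|W|\sqrt t/(2\log t)$. This proves Theorem \ref{Thm3}.

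For Theorem \ref{MainThm}, put $\omega=e^{2\pi i/3}$. Let $f$ take the values $1,\omega,\omega^2$ on $a_1,a_2,a_3$ respectively, and vanish elsewhere. This function satisfies the hypotheses of Theorem \ref{Thm3}. Writing $N_j=\pi(x,y;q,a_j)$, we have
\begin{equation}\label{dictionary}
\sum_{x<p\le y}f(p)=(N_1-N_2)+(N_2-N_3)e^{\pi i/3}.
\end{equation}
Apply Theorem \ref{Thm3} to the sector of arguments between $\pi/12$ and $\pi/4$. For the resulting pairs $(x,y)$, both $N_1-N_2$ and $N_2-N_3$ are positive and $\gg\sqrt X/\log X$. This proves Theorem \ref{MainThm}, together with the refinements stated after it. \qed

\section{Proof of Theorem \ref{Thm2}}

We keep the function $f$ of \eqref{dictionary}, and put $g=k+le^{\pi i/3}\in\mathbb{Z}[\omega]$. We must find intervals, containing a prime with $f(p)\ne0$, on which $\sum f(p)=g$.

Suppose first that $g=0$. There are $\gg X/\log X$ primes $p'\equiv a_1\pmod q$ in $[X,\lambda X)$. By Lemmas \ref{MeanSquare} and \ref{Primes}, for almost all of them $\sum_{p\le p'}f(p)$ is one of $O(X(\log X)^{-3/2})$ points of $\mathbb{Z}[\omega]$. Two of these primes give the same point, and we take them for $x$ and $y$.

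Now let $g\ne0$, and let $\eps>0$ be small. By Proposition \ref{Key} there is a nonzero chord $W$ with
\[
\Big|\frac W{|W|}-\frac g{|g|}\Big|<\eps.
\]
Let $\nu$ be a large integer. Apply Lemma \ref{Magnify}, with $\eps\min(1,|W|)$ in place of $\eps$ and with $\log Y=2^\nu|W|/|g|$. Then $\log t=(1+o(1))2^\nu|W|/|g|$ as $\nu\to\infty$, and $\sqrt t=2^j(1+O(\eps))$ for an integer $j$, which exceeds $\nu$ when $\nu$ is large. For $x\in A$ and $y\in B$, \eqref{magnified} gives
\[
V:=\sum_{x<p\le y}f(p)=\frac{\sqrt t}{\log t}\big(W+O(\eps|W|)\big)=2^{j-\nu}\big(g+O(\eps|g|)\big).
\]
The implied constants here are absolute once $\nu$ is large. So we may fix $\eps$, in terms of $g$, such that $|2^{\nu-j}V-g|<\frac12$ for all large $\nu$.

Let $P_1<\cdots<P_N$ be the primes in $(x,y]$ at which $f\ne0$, and put $P_0=x$. Let $z_n=f(P_1)+\cdots+f(P_n)$, so that $z_0=0$ and $z_N=V$. Let $\Gamma:[0,N]\to\mathbb{C}$ be the polygonal path with $\Gamma(n)=z_n$, linear between integers. Applying Lemma \ref{Halve} repeatedly, $j-\nu$ times in all, we find $s\le s'$ with
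\[
|\Gamma(s')-\Gamma(s)-g|<\tfrac12.
\]
Choose integers $0\le m\le n<N$ with $s\in[m,m+1]$ and $s'\in[n,n+1]$.

The steps of $\Gamma$ are edges of the triangular lattice $\mathbb{Z}[\omega]$. A lattice point that does not lie on a given edge or triangle of this lattice is at distance at least $\sqrt3/2$ from it. If $m=n$, then $\Gamma(s')-\Gamma(s)$ lies on the edge from $0$ to $z_{m+1}-z_m$. Since $g\ne0$, we get $g=z_{m+1}-z_m$. If $m<n$, then $\Gamma(s')-\Gamma(s)$ lies in the convex hull of the points
\[
z_{n'}-z_{m'},\qquad m'\in\{m,m+1\},\quad n'\in\{n,n+1\}.
\]
This hull is the union of two adjacent edges or of two adjacent triangles, and it contains no lattice points other than those listed. Hence $g$ is one of them. Here $m'\le n'$, and equality is excluded because $g\ne0$.

In either case $g=z_{n'}-z_{m'}$ with $m'<n'$. The interval $(P_{m'},P_{n'}]\subset(x,y]$ therefore has the required margins. Since $x\to\infty$ with $\nu$, the proof is complete. \qed

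\medskip
{\bf Remark.} We used only that $f$ has mean zero, is not identically zero, and takes its values in $\{0,1,\omega,\omega^2\}$. So Theorems \ref{MainThm} and \ref{Thm2} also hold for three disjoint nonempty sets of reduced classes of equal size. In particular, for every cubic character $\chi$, the sums $\sum_{x<p\le y}\chi(p)$ take every value in $\mathbb{Z}[\omega]$ infinitely often.

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge (with Claude), Announcement of a proof of the Riemann hypothesis and Dirichlet GRH, with accompanying Lean formalization, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem{Cr} H. Cram\'er, \emph{Ein Mittelwertsatz in der Primzahltheorie}, Math. Z. {\bf 12} (1922), 147--153.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, New York, 2000.

\bibitem{DGM} A. Dudek, L. Greni\'e and G. Molteni, \emph{Explicit short intervals for primes in arithmetic progressions on GRH}, Int. J. Number Theory {\bf 15} (2019), 825--862.

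\bibitem{FK} K. Ford and S. Konyagin, \emph{The prime number race and zeros of $L$-functions off the critical line}, Duke Math. J. {\bf 113} (2002), 313--330.

\bibitem{FKL} K. Ford, S. Konyagin and Y. Lamzouri, \emph{The prime number race and zeros of Dirichlet $L$-functions off the critical line. III}, arXiv:1204.6715.

\bibitem{GM} A. Granville and G. Martin, \emph{Prime number races}, Amer. Math. Monthly {\bf 113} (2006), 1--33.

\bibitem{Ho} H. Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. {\bf 9} (1937), 303--319.

\bibitem{Ka1} J. Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford (2) {\bf 44} (1993), 451--458.

\bibitem{Ka2} J. Kaczorowski, \emph{On the Shanks--R\'enyi race problem mod $5$}, J. Number Theory {\bf 50} (1995), 106--118.

\bibitem{KT1} S. Knapowski and P. Tur\'an, \emph{Comparative prime-number theory. I}, Acta Math. Acad. Sci. Hungar. {\bf 13} (1962), 299--314.

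\bibitem{KT2} S. Knapowski and P. Tur\'an, \emph{Further developments in the comparative prime-number theory. I}, Acta Arith. {\bf 9} (1964), 23--40.

\bibitem{Li} J. E. Littlewood, \emph{Sur la distribution des nombres premiers}, C. R. Acad. Sci. Paris {\bf 158} (1914), 1869--1872.

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, Trans. Amer. Math. Soc. {\bf 373} (2020), 3561--3607.

\bibitem{Ma} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. {\bf 152} (2016), 1517--1554.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. {\bf 3} (1994), 173--197.

\bibitem{Sh} D. K. L. Shiu, \emph{Strings of congruent primes}, J. London Math. Soc. (2) {\bf 61} (2000), 359--373.

\end{thebibliography}

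\end{document}
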